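\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\1}{\mathbf 1}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\title[Volterra equations at the critical singularity]{Volterra equations driven by rough signals\\ at the critical singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

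\begin{document}

\begin{abstract}
Rough path methods solve a Volterra equation when the H\"older exponent $\al$ of the signal is strictly larger than the order $\gamma$ of the singularity of the kernel. We construct solutions at the endpoint $\gamma=\al$. The signal is a fractional Brownian motion with Hurst index $\al\in[1/2,1)$, the kernel is bounded by $t^{-\al}|\log t|^{-p}$ near the origin for a fixed large $p$, and the coefficients are analytic. Iterated integrals of arbitrarily high order then diverge, so the equation lies outside the scope of finite step rough paths and of regularity structures. We prove that it is nevertheless renormalisable. After subtraction of a local counterterm, whose order grows as the mollification is removed, the solutions converge in probability on every bounded time interval. The limit does not depend on the mollifier and is controlled by the linear Volterra process. Without the logarithmic factor, even that linear process does not exist.
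\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This article concerns the $\R^d$-valued Volterra equation
\begin{equation}\label{eq:V}
X_t=f_t+\int_0^tK(t-s)b(X_s)\,ds+\int_0^tK(t-s)\sigma(X_s)\,dB_s ,
\end{equation}
where $|K(t)|\lesssim t^{-\gamma}$ and $B$ is an $\R^m$-valued signal of H\"older regularity about $\al$. Such equations model materials with memory and rough volatility. The basic question is how singular $K$ may be for a given signal.

For Brownian $B$, It\^o calculus handles square integrable kernels, see for instance \cite{CD}. The pathwise theory began with regular kernels \cite{DT}. Singular kernels with $\al-\gamma>1/3$ were treated by Pr\"omel and Trabs \cite{PT} and by Harang and Tindel \cite{HT}, who introduced Volterra rough paths. The range was extended to $\al-\gamma>1/4$ in \cite{HTW2} and to $\al-\gamma>0$ in \cite{BK}. Stochastic lifts are built in \cite{HTW3,BFGMS}, and series of Volterra iterated integrals are developed further in \cite{CHPP}.

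All the pathwise results need $\al>\gamma$. Each integration then gains $\al-\gamma$ in regularity, so that only finitely many iterated integrals must be constructed and renormalised. The same assumption, called subcriticality, underlies regularity structures \cite{H} and their renormalisation \cite{CH}. At $\gamma=\al$ the gain is zero. This endpoint matters in rough volatility, where Bayer, Harang and Pigato \cite{BHP} proposed kernels $t^{-1/2}|\log t|^{-p}$ for Gaussian volatility drivers. Other critical equations have been studied in weak coupling regimes, in which the nonlinearity is sent to zero together with the cutoff \cite{CSZ,DG,GRZ}.

We construct the solution of a fixed nonlinear equation with $\gamma=\al$, without using any martingale structure. Set $\ell(t)=1+\log^+(1/t)$. Our hypothesis is the following.

\begin{description}
\item[H] $B$ is a fractional Brownian motion with independent components and Hurst index $\al\in[1/2,1)$. The kernel $K\in C^2(0,\infty)$ satisfies, for some $p\ge40$,
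\[
|K^{(i)}(t)|\lesssim t^{-\al-i}\,\ell(t)^{-p},\qquad i=0,1,2 .
\]
The coefficients $\sigma$ and $b$ extend to bounded holomorphic functions on a fixed strip $\{x\in\C^d:|\operatorname{Im}x|<\rho\}$, and $f$ is Lipschitz.
\end{description}
The model kernel is $K_*(t)=t^{-\al}\log^{-p}(e+1/t)$. Let $\psi\ge0$ be smooth and compactly supported with integral one. Put $\psi_\ep=\ep^{-1}\psi(\cdot/\ep)$, $\xi^\ep=\psi_\ep*\dot B$ and $z_t=\int_0^tK(t-s)\,dB_s$.

\begin{thm}\label{thm:main}
Assume \textbf{(H)} and fix $T>0$. For small $\ep$ there are deterministic bounded Lipschitz functions $C_\ep:\R^d\to\R^d$, independent of $f$ and $b$, such that the solutions of
\begin{equation}\label{eq:Veps}
X^\ep_t=f_t+\int_0^tK(t-s)\big[\sigma(X^\ep_s)\xi^\ep_s+b(X^\ep_s)-C_\ep(X^\ep_s)\big]ds
\end{equation}
have the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item As $\ep\to0$, $X^\ep$ converges in probability in $C([0,T];\R^d)$. The limit $X$ does not depend on $\psi$.
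\item $C_\ep=\sum_{n=2}^{N_\ep}c^\ep_n$ with $N_\ep\lesssim|\log\ep|^3$, where $c_n^\ep$ is a homogeneous polynomial of degree $n$ in $\sigma$ and its derivatives, with constant coefficients.
\item Almost surely,
\[
\sup_{0\le s<t\le T}\ \ell(t-s)^{2p-29}\,\big|X_t-X_s-\sigma(X_s)(z_t-z_s)\big|<\infty .
\]
\end{enumerate}
\end{thm}

For $K=K_*$ the spectral density of $z$ decays like $|\omega|^{-1}\log^{-2p}|\omega|$. Its increments therefore have size $\ell(t-s)^{1/2-p}$, far above the remainder in (iii). Thus renormalisation has not trivialised the equation: $X$ is controlled by $z$ with derivative $\sigma(X)$, although $z$ has no H\"older regularity at all. For $K(t)=t^{-\al}$ the variance of $z_t$ is infinite. The assumption on the kernel is therefore optimal up to the power of the logarithm.

The next statement shows that new divergences appear at arbitrarily high order.

\begin{prop}\label{prop:div}
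Let $K=K_*$ and $m\ge k\ge1$. The iterated Volterra integral of $\xi^\ep$ over $[0,1]$ associated with the word $1\,2\cdots k\,1\,2\cdots k$ has expectation at least $c_k\,\ep^{\al-1}|\log\ep|^{-p(2k-1)}$ for small $\ep$, with $c_k>0$. The integrals associated with its proper consecutive subwords are all centred.
\end{prop}

To our knowledge, Theorem \ref{thm:main} gives the first notion of solution to \eqref{eq:V} at $\gamma=\al>1/2$. We also know of no earlier convergence theorem for a fixed nonlinear rough equation with counterterms of unbounded order.

The proof rests on three ideas. First, we cut the kernel at scale $2^{-j}$ and solve the equation for all constant data $x$ at once. Substituting a function of time for $x$ passes from one scale to the next, and needs only a borderline Young integral. Second, we expand in a coupling constant $\la$ and renormalise the term of order $n$ at its own scale, roughly $2^{-n^{1/3}}$. At scale $2^{-j}$, all terms of order $n\le j^3$ then decay geometrically in $n$. Third, the terms of order $n>j^3$ are never estimated probabilistically. They are controlled by analyticity in $\la$, at the price of shrinking the disc in $\la$ by about $j^{-2}$ at each scale. These losses are summable.

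Several ingredients come from elsewhere. Parametrised models and substitution appear in \cite{OW,CG}, and our commutator is a variant of those in \cite{GIP}. Estimating a renormalised term through its mean and its Malliavin derivative is the method of \cite{LOTT,HS}. Scale by scale constructions for subcritical equations are due to \cite{Ku,Du}, and the use of shrinking complex domains is classical in Hamiltonian perturbation theory.

The paper is organised as follows.
\begin{enumerate}[wide,labelindent=0pt,label=(\roman*)]
\item Section \ref{sec:prelim} contains the function spaces and the deterministic estimates.
\item Section \ref{sec:formal} defines the renormalised expansion and proves Proposition \ref{prop:div}.
\item Section \ref{sec:stoch} bounds the terms of this expansion and proves that each of them converges.
\item Section \ref{sec:sol} sums the expansion and proves Theorem \ref{thm:main}.
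\end{enumerate}

\section{Preliminary notions}\label{sec:prelim}

\subsection{General notation}
By rescaling time and the unknown, we assume $T=1$ and $\rho=5$. We use the maximum norm on $\C^d$, and $\|\cdot\|_q$ denotes the norm of $L^q(\Omega)$. Constants in $\lesssim$ never depend on $\ep$, on the integers $j,n,j_0$ below, or on $q$. They depend on $\psi$, $f$ or $b$ only where stated. We set
\[
r=\frac1{1-\al},\qquad \theta_j=j^{5-p},\qquad \beta_j=j^{19}\theta_j .
\]

It is convenient to work on the circle $\T=\R/8\mathbb Z$. If $\al>1/2$, each component of $\dot B$ has covariance $\al(2\al-1)|t|^{2\al-2}$. This function is convex and decreasing on $(0,4]$, so its periodic extension from $[-4,4]$ has nonnegative Fourier coefficients. Hence there is a stationary centred Gaussian distribution $\xi$ on $\T$ which has the law of $\dot B$ on $[-1,2]$. If $\al=1/2$, take white noise on $\T$. Being Cauchy in probability is a property of joint laws, so we may replace $\dot B$ by $\xi$. The Hardy--Littlewood--Sobolev inequality, or the isometry if $\al=1/2$, gives
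\begin{equation}\label{eq:HLS}
\|\langle\xi,\varphi\rangle\|_2\lesssim\|\varphi\|_{L^{1/\al}(\T)}=\sup\{|\langle\zeta,\varphi\rangle|:\|\zeta\|_{L^r(\T)}\le1\}.
\end{equation}
Functions on $\T$ are identified with periodic functions on $\R$.

Fix a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $K_j(t)=K(t)\chi(2^jt)\1_{t>0}$.

\subsection{Young estimates at the critical exponent}
Let $j\ge1$ and $\delta=2^{-j}$.

\begin{defn}
Let $\cS_j$ be the completion of $L^\infty(\R)$ for the norm
\[
\|S\|_{\cS_j}=\sup_{0<t-s\le\delta}\frac{|\int_s^tS|}{(t-s)^\al\,\ell((t-s)/\delta)} .
\]
Let $\cB_j$ be the space of continuous functions $w$ for which
\[
\|w\|_{\cB_j}=\|w\|_\infty+\sup_{|I|=\delta,\ 0<h\le\delta}h^{-1/r}\ell(h/\delta)^3\,\|w(\cdot+h)-w\|_{L^r(I)}<\infty .
\]
\end{defn}

Values may be complex vectors or matrices. The space $\cB_j$ is an algebra, and $\|w\|_{\cB_j}\lesssim\|w\|_\infty+\delta\Lip(w)$. We have $\|S\|_{\cS_j}\le\delta^{1-\al}\|S\|_\infty$. The norms of $\cS_j$ and $\cS_{j-1}$ are uniformly equivalent, and multiplication by the indicator of an interval is uniformly bounded on $\cS_j$. Cutting $\R$ into intervals of length $h\le\delta$ and integrating by parts on each of them, we get
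\begin{equation}\label{eq:basic}
\Big|\int\varphi S\Big|\lesssim\|S\|_{\cS_j}\,h^{\al-1}\ell(h/\delta)\big(\|\varphi\|_{L^1}+h\operatorname{Var}\varphi\big)
\end{equation}
for compactly supported $\varphi$ of bounded variation.

\begin{lem}\label{lem:young}
Let $\|w\|_{\cB_j}\le1$ and $\|S\|_{\cS_j}\le1$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item For $0<t-s\le\delta$,
\[
|w_t-w_s|\lesssim\ell((t-s)/\delta)^{-2},\qquad\Big|\int_s^t(w_u-w_s)S_u\,du\Big|\lesssim(t-s)^\al .
\]
In particular $\|wS\|_{\cS_j}\lesssim1$.
\item $\|K_j*S\|_\infty\lesssim\theta_j$. The function $g=(K_{j-1}-K_j)*S$ satisfies $\|g\|_\infty+\delta\Lip(g)\lesssim\theta_j$.
\item $\|K_j*(wS)-w\,(K_j*S)\|_{\cB_j}\lesssim\theta_j$.
\item $\|K_j*g\|_{\cB_j}\lesssim\theta_j\sup_{|I|=\delta}\|g\|_{L^r(I)}$ for every $g$.
\item If $S$ vanishes on $(t_0,\infty)$, then $t\mapsto(K_j*S)(t\vee t_0)$ has $\cB_j$-norm $\lesssim\theta_j$.
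\end{enumerate}
\end{lem}

\begin{proof}
By density we may take $S$ bounded. The rescaling $S\mapsto\delta^{1-\al}S(\delta\,\cdot)$, $w\mapsto w(\delta\,\cdot)$, $K_j\mapsto\kappa=\delta^\al K_j(\delta\,\cdot)$ respects convolutions and the $L^r$ norm of $S$, and reduces the problem to $\delta=1$. Scales between $1$ and $2$ may be used at the cost of constants. Write $\theta=\theta_j$. Since $\ell(\delta t)\gtrsim j+\ell(t)$ for $t\le4$, a dyadic partition of unity gives $\kappa=\sum_{H\le2}\kappa_H$, where $\kappa_H$ is supported in $[H/2,2H]$ and
\[
|\kappa_H^{(i)}|\lesssim\theta H^{-\al-i}\ell(H)^{-5},\qquad i=0,1,2 .
\]
The rescaled $K_{j-1}-K_j$ has the same properties as $\kappa_2$.

Let $w^h$ be the mollification of $w$ at scale $h$ by a fixed bump function. Put $d_h=w^{h/2}-w^h$ and $m_h=|d_h|+h|d_h'|$. On unit intervals $I$,
\begin{equation}\label{eq:mh}
\|w-w^h\|_{L^r(I)}+h\|(w^h)'\|_{L^r(I)}+\|m_h\|_{L^r(I)}\lesssim h^{1/r}\ell(h)^{-3}.
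\end{equation}
We repeatedly use $\al+1/r=1$ and the decomposition $w=w^H+\sum d_h$, the sum running over $h=2^{-k}H$, $k\ge0$.

(a) By \eqref{eq:mh} and H\"older's inequality, $\|d_h\|_\infty$ and the variation of $w^h$ on an interval of length $h$ are $\lesssim\ell(h)^{-3}$. Taking $H=t-s$ gives the first bound. By \eqref{eq:basic},
\[
\Big|\int_s^td_hS\Big|\lesssim h^{\al-1}\ell(h)\|m_h\|_{L^1(s,t)}\lesssim H^\al\ell(h)^{-2},
\]
which is summable. The term $w^H-w_s$ has supremum and variation $\lesssim\ell(H)^{-2}$ on $[s,t]$, so it contributes $\lesssim H^\al$.

(b) This follows from \eqref{eq:basic}, which gives
\begin{equation}\label{eq:piece}
\|\kappa_H*S\|_\infty+H\|(\kappa_H*S)'\|_\infty\lesssim\theta\,\ell(H)^{-4}.
\end{equation}

(c) The supremum norm is bounded by (a) and (b). Let $k$ be supported in $[-2H,2H]$ with $|k|+H|k'|\le1$. We claim that
\begin{equation}\label{eq:comm}
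\Big\|t\mapsto\int k(t-s)(w_s-w_t)S_s\,ds\Big\|_{L^r(I)}\lesssim H .
\end{equation}
Indeed, by \eqref{eq:basic} the term $d_h$ contributes at most a multiple of $h^{\al-1}\ell(h)\int_{|s-t|\le2H}m_h(s)\,ds$. The $L^r(I)$ norm of this is $\lesssim H\ell(h)^{-2}$. The term $w^H_s-w_t$ contributes at most a multiple of
\[
H^{\al-1}\ell(H)\int_{|s-t|\le2H}\big(|w^H_s-w_t|+H|(w^H)'_s|\big)ds,
\]
whose norm is $\lesssim H\ell(H)^{-2}$. This proves \eqref{eq:comm}.

Hence $T_H=\kappa_H*(wS)-w(\kappa_H*S)$ satisfies $\|T_H\|_{L^r(I)}\lesssim\theta H^{1/r}\ell(H)^{-5}$, which we use when $H<h$. When $H\ge h$, write
\begin{multline*}
T_H(t+h)-T_H(t)=\int\big(\kappa_H(t+h-s)-\kappa_H(t-s)\big)(w_s-w_t)S_s\,ds\\-(w_{t+h}-w_t)(\kappa_H*S)(t+h).
\end{multline*}
By \eqref{eq:comm} and \eqref{eq:piece}, its $L^r(I)$ norm is
\[
\lesssim\theta\,(h/H)H^{1/r}\ell(H)^{-5}+\theta\,\ell(H)^{-4}h^{1/r}\ell(h)^{-3}.
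\]
The sum of these bounds over $H$ is $\lesssim\theta h^{1/r}\ell(h)^{-3}$.

(d) Use H\"older's and Young's inequalities, together with
\begin{equation}\label{eq:slack}
\|\kappa_H\|_{L^{1/\al}}\lesssim\theta\ell(H)^{-5},\qquad
\|\kappa_H(\cdot+h)-\kappa_H\|_{L^1}\lesssim\theta\,(1\wedge h/H)\,H^{1/r}\ell(H)^{-5}.
\end{equation}

(e) Take $t_0=0$. The $h$-increment of $(\kappa_H*S)(t\vee0)$ is supported in $[-h,2H]$. By \eqref{eq:piece} it is $\lesssim\theta(1\wedge h/H)\ell(H)^{-4}$. Its $L^r$ norms therefore sum to $\lesssim\theta h^{1/r}\ell(h)^{-3}$.
\end{proof}

\subsection{Substitution}
Let $Y$ be a bounded holomorphic map from the polydisc of radius $\eta$ around $x\in\C^d$ into $\cS_j$, $\cB_j$ or $L^\infty$, and let $\|Y\|$ be its supremum norm. For $v\in\cB_j$ with values in $\C^d$, set
\[
Y[v]=\sum_{\mu\in\mathbb N^d}\frac{\partial^\mu Y(x)}{\mu!}\,v^\mu .
\]
By Cauchy's estimates and Lemma \ref{lem:young}(a), there is $c_0>0$ such that the series converges for $\|v\|_{\cB_j}\le c_0\eta$. For $v,v'$ in this ball,
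\begin{equation}\label{eq:subst}
\|Y[v]\|\lesssim\|Y\|,\qquad\|Y[v]-Y[v']\|\lesssim\eta^{-1}\|Y\|\,\|v-v'\|_{\cB_j}.
\end{equation}
If $Y$ takes its values in bounded functions, then $Y[v](t)=Y(t,x+v_t)$.

\begin{lem}\label{lem:sub}
Let $Z$ and $G$ be as above, with values in $\cS_j$ and $\cB_j$ respectively, and let $\tilde K\in\{K_j,K_{j-1}\}$. There is $c>0$ such that, if $\theta_j\|Z\|+\|G\|\le c\eta$, the equation
\begin{equation}\label{eq:v}
v=G[v]+\tilde K*(Z[v])-(K_j*Z)[v]
\end{equation}
has a unique solution with $\|v\|_{\cB_j}\le c_0\eta$. It satisfies $\|v\|_{\cB_j}\lesssim\theta_j\|Z\|+\|G\|$, and it is a holomorphic and Lipschitz function of $(Z,G)$.
\end{lem}

\begin{proof}
With $Z_\mu=\partial^\mu Z(x)/\mu!$, the last two terms of \eqref{eq:v} equal
\[
\sum_\mu\big(\tilde K*(v^\mu Z_\mu)-v^\mu\,K_j*Z_\mu\big).
\]
By Lemma \ref{lem:young}(a)--(c), each summand is a bilinear map $\cS_j\times\cB_j\to\cB_j$ of norm $\lesssim\theta_j$, evaluated at $(Z_\mu,v^\mu)$. So the right side of \eqref{eq:v} has norm $\lesssim\theta_j\|Z\|+\|G\|$, and its Lipschitz constant in $v$ is at most a multiple of $\eta^{-1}$ times this quantity. The contraction principle with parameters applies.
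\end{proof}

\section{Renormalised Volterra expansions}\label{sec:formal}

\subsection{Divergence at every order}
\begin{proof}[Proof of Proposition \ref{prop:div}]
The covariance of a component of $\xi^\ep$ is $\ep^{2\al-2}\Gamma(\cdot/\ep)$, where $\Gamma\ge0$ is continuous and $\Gamma(0)>0$. With $u_{2k+1}=1$, the expectation equals
\[
\int_{0<u_1<\dots<u_{2k}<1}\prod_{i=1}^{2k}K(u_{i+1}-u_i)\prod_{i=1}^k\ep^{2\al-2}\Gamma\Big(\frac{u_{i+k}-u_i}\ep\Big)du .
\]
Restrict to $u_1\in[1/4,1/2]$ and $u_{i+1}-u_i\in[c\ep,2c\ep]$ for $i<2k$, with $c$ small. This gives the lower bound. Every proper consecutive subword contains some letter exactly once, so its integral is centred.
\end{proof}

\subsection{Definition and first properties}
Fix $\ep$, and let $\la$ be a formal parameter. For functions $c_n=c_n^\ep$ to be chosen, put
\[
F_\la(t,y)=\la\sigma(y)\xi^\ep_t-\sum_{n\ge2}\la^nc_n(y).
\]
For each $j$ there is a unique formal series $Z_j(t,x)=\sum_{n\ge1}\la^nZ_{j,n}(t,x)$ with
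\begin{equation}\label{eq:formal}
Z_j=F_\la(\cdot,\Phi_j),\qquad\Phi_j=x+K_j*Z_j .
\end{equation}
Here the convolution acts on $t\in\T$, for fixed $x$. We have $Z_{j,1}=\sigma(x)\xi^\ep$. The sum $Z_{j,n}+c_n(x)$ is a polynomial in $\xi^\ep$ which involves only $\sigma,c_2,\dots,c_{n-1}$. It is stationary in $t$, so the following recursive definition makes sense.

\begin{defn}\label{def:ren}
Let $j_0$ be a large integer, fixed in Proposition \ref{prop:bound}, and let $j(n)=j_0\vee\lceil n^{1/3}\rceil$. Define $c_n$ by
\[
\E\,Z_{j(n),n}(t,x)=0 .
\]
With $J=\lceil\log_2(1/\ep)\rceil$, set $C_\ep=\sum_{n=2}^{J^3}c_n$.
\end{defn}

By induction, $c_n$ is a homogeneous polynomial of degree $n$ in $\sigma$ and its derivatives, with real constant coefficients. This proves Theorem \ref{thm:main}(ii). It also shows that $c_n$ and $Z_{j,n}$ are holomorphic in $|\operatorname{Im}x|<5$.

The counterterms do not appear in the next two identities. This is the reason why the estimates below are uniform in $\ep$.

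\begin{lem}\label{lem:ids}
The following identities hold between formal series.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Let $v=O(\la)$ solve $v=K_{j-1}*(Z_j[v])-(K_j*Z_j)[v]$. Then $Z_{j-1}=Z_j[v]$.
\item Let $DZ_j(\zeta)$ be the derivative of $Z_j$ with respect to $\xi$ in the direction $\zeta$. Put $\zeta^\ep=\psi_\ep*\zeta$, $A=\partial_xZ_j$ and $g=\la\sigma(\Phi_j)\zeta^\ep$. Then
\begin{equation}\label{eq:D}
DZ_j(\zeta)=g+Aw,\qquad\text{where}\quad w=K_j*g+K_j*(Aw)-(K_j*A)w .
\end{equation}
\end{enumerate}
In particular, $Z_{j-1,n}-Z_{j,n}$ and $DZ_{j,n}$ depend only on the $Z_{j,k}$ with $k<n$.
\end{lem}

\begin{proof}
(i) Since $F_\la$ acts pointwise in time, $Z_j[v]=F_\la(\cdot,\Phi_j[v])$. Moreover
\begin{equation}\label{eq:step}
\Phi_j[v]=x+v+(K_j*Z_j)[v]=x+K_{j-1}*(Z_j[v]).
\end{equation}
We conclude by uniqueness in \eqref{eq:formal}.

(ii) Differentiating \eqref{eq:formal} gives $DZ_j=g+F_\la'(\Phi_j)D\Phi_j$ and $A=F'_\la(\Phi_j)(I+K_j*A)$. Define $w$ by $D\Phi_j=(I+K_j*A)w$. Then $DZ_j=g+Aw$, and the equation for $w$ is the identity $D\Phi_j=K_j*DZ_j$.

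The last assertion holds because $v$ and $w$ are $O(\la)$.
\end{proof}

\section{Stochastic bounds at all orders}\label{sec:stoch}

\subsection{Gaussian estimates}
Let $\xi'$ be an independent copy of $\xi$. We use the Maurey--Pisier inequality \cite{Pi}. If $F$ is a continuous polynomial function of finitely many mollifications of $\xi$, with values in a normed space, then
\begin{equation}\label{eq:MP}
\E\|F-\E F\|^q\le(\pi/2)^q\,\E\|DF(\xi')\|^q,\qquad q\ge1,
\end{equation}
where the derivative is taken at $\xi$.

The linear maps $U:L^r(\T)\to C(\T)$ below are finite sums of bounded operators on $C(\T)$ composed with mollifications. So $U(\xi')$ is a continuous Gaussian process. By \eqref{eq:HLS}, the standard deviation of a linear functional of $U(\xi')$ is at most a constant times its norm as a functional on $L^r$. We write $\tn{U}_q$ for the $L^q$ norm of $\|U(\xi')\|_{\cS_j}$ with respect to $\xi'$.

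\begin{lem}\label{lem:gauss}
Let $\varphi,A\in C(\T)$, and let $w$ be a linear map as above with values in $\cB_j$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\tn{\zeta\mapsto\varphi\zeta^\ep}_q\lesssim\sqrt{q+j}\,\|\varphi\|_\infty$.
\item $\tn{\zeta\mapsto Aw(\zeta)}_q\lesssim\sqrt{q+j}\,\|A\|_{\cS_j}\|w\|_{L^r\to\cB_j}$.
\item Let $U(\zeta)=\varphi\,(\psi_\ep-\tilde\psi_{\ep'})*\zeta$, where $\tilde\psi$ is another mollifier. For fixed $j$ and $\varphi$, both $\tn{U}_1$ and $\|K_j*U\|_{L^r\to\cB_j}$ tend to $0$ as $\ep,\ep'\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the dyadic intervals $I\subset\T$ of length $2^{-j-k}$, $k\ge0$. There are $2^{j+k+3}$ of them for each $k$. If the $G_I$ are centred Gaussian variables of variance $\lesssim1$, a union bound gives
\begin{equation}\label{eq:union}
\Big\|\sup_{k,I}\frac{|G_I|}{\sqrt{1+k}}\Big\|_q\lesssim\sqrt{q+j}.
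\end{equation}
Any interval is a union of at most two dyadic intervals of each smaller length. Hence
\begin{equation}\label{eq:dyadic}
\|S\|_{\cS_j}\lesssim\sup_{k,I}\frac{|\int_IS|}{(1+k)|I|^\al}.
\end{equation}

(i) We have $|\int_I\varphi\zeta^\ep|\le\|\varphi\|_\infty|I|^\al\|\zeta\|_{L^r}$. Apply \eqref{eq:union} and \eqref{eq:dyadic}.

(ii) Normalise both norms to $1$, and let $s$ be the left endpoint of $I$. Write $\int_IAw=(\int_IA)w_s+R_I$. By Lemma \ref{lem:young}(a), $R_I(\xi')$ has standard deviation $\lesssim|I|^\al$, so it is handled as in (i). The increment of $w(\xi')$ over $I$ has standard deviation $\lesssim(1+k)^{-2}$, and its values have standard deviation $\lesssim1$. Chaining with \eqref{eq:union} gives
\[
\Big\|\sup_s|w_s(\xi')|\Big\|_q\lesssim\sqrt{q+j}\,\sum_k(1+k)^{-3/2}.
\]

(iii) For fixed $I$, the variance of $\int_IU(\xi')$ tends to $0$, because mollifications of $\varphi\1_I$ converge in $L^{1/\al}$. By \eqref{eq:union}, the levels $k\ge k_0$ contribute $O(k_0^{-1/2})$ to \eqref{eq:dyadic}. This proves the first claim.

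By \eqref{eq:slack}, the pieces $\kappa_H$ with $H\le H_0$ contribute $o(1)$ to the second norm as $H_0\to0$, uniformly in $\ep,\ep'$. The rest of the kernel is a $C^2$ function $k$. The functions $k(t-\cdot)\varphi$ and $k'(t-\cdot)\varphi$, $t\in\T$, form a compact subset of $L^{1/\al}$. Hence $k*U\to0$ as an operator from $L^r$ to $C^1$.
\end{proof}

\subsection{Uniform bounds}
Put $\rho_n=2+1/n$, so that $\rho_{n-1}-\rho_n\ge n^{-2}$. For $a\in\R^d$, set
\[
D_{j,n}(a)=\{x\in\C^d:\dist(x,a+[-4^j,4^j]^d)<\rho_n\},\qquad
\mathcal N_{j,n}(a)=\sup_{x\in D_{j,n}(a)}\|Z_{j,n}(\cdot,x)\|_{\cS_j}.
\]

\begin{prop}\label{prop:bound}
There is $j_0$, independent of $\ep$ and $\psi$, such that for all $j\ge j_0$, all $2\le n\le j^3$ and all $a\in\R^d$,
\[
\big\|\,\|\xi^\ep\|_{\cS_j}\big\|_{j^4}\lesssim j^2,\qquad\|\mathcal N_{j,n}(a)\|_{j^4/n}\le\tfrac12\,4^{-n}\beta_j .
\]
\end{prop}

\begin{proof}
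The first bound is Lemma \ref{lem:gauss}(i). We prove the second by induction on $n$, simultaneously for all $j\ge j(n)$ and all $a$. Fix $n\ge2$, $j\ge j(n)$ and $a$. Put $q=j^4/n$, so that $j\le q\le j^4$.

\smallskip\noindent\emph{Step 1: The truncated series.} Define
\[
M=1\vee\max_{k<n}\big(4^kj^{-3}\mathcal N_{j,k}(a)\big)^{1/k}.
\]
For $j_0$ large, the first bound and the induction hypothesis give $\E M^{j^4}\le1+j^32^{-j}\le2$. Hence $\|M^n\|_q\le2$.

For complex $|\la|\le4/M$, let $Z^<=\sum_{k<n}\la^kZ_{j,k}$. Then $\|Z^<\|_{\cS_j}\le j^6$ on $D_{j,n-1}(a)$. Let $D'$ be the domain defined like $D_{j,n}(a)$, with radius $(\rho_{n-1}+\rho_n)/2$. Put $A^<=\partial_xZ^<$ and $\Phi^<=x+K_j*Z^<$. By Cauchy's estimate and Lemma \ref{lem:young}(b), we have on $D'$
\begin{equation}\label{eq:trunc}
\|A^<\|_{\cS_j}\lesssim j^{12},\qquad\|\Phi^<-x\|_\infty\lesssim\theta_jj^6 .
\end{equation}

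\smallskip\noindent\emph{Step 2: Fluctuations.} Let $x\in D'$. Solve the equation for $w$ in \eqref{eq:D}, with $A^<$ and $\Phi^<$ in place of $A$ and $\Phi_j$. Since $\theta_jj^{12}$ is small, Lemma \ref{lem:young}(c),(d) and a Neumann series give a solution $w_\la$. It is holomorphic in $\la$, and $\|w_\la\|_{L^r\to\cB_j}\lesssim\theta_j$. As $n\ge2$, Lemma \ref{lem:ids} shows that $DZ_{j,n}(\zeta)$ is the coefficient of $\la^n$ in
\[
U_\la(\zeta)=\la\big(\sigma(\Phi^<)-\sigma(x)\big)\zeta^\ep+A^<w_\la(\zeta).
\]
Lemma \ref{lem:gauss} and \eqref{eq:trunc} give $\tn{U_\la}_q\lesssim\theta_jj^{14}$. By Cauchy's formula on the circle $|\la|=4/M$,
\begin{equation}\label{eq:Dbound}
\tn{DZ_{j,n}}_q\lesssim(M/4)^n\theta_jj^{14}.
\end{equation}
By \eqref{eq:MP}, the $L^q$ norm of $\|Z_{j,n}-\E Z_{j,n}\|_{\cS_j}$ is $\lesssim4^{-n}\theta_jj^{14}$, for each $x\in D'$.

The $q$-th power of the norm of a holomorphic map is plurisubharmonic. Its supremum on $D_{j,n}(a)$ is therefore at most $Cn^{4d}$ times its integral over $D'$, and $D'$ has volume $\lesssim4^{jd}$. Since $q\ge j$ and $n\le j^3$, we have $(Cn^{4d}4^{jd})^{1/q}\lesssim1$. So the same $L^q$ bound holds for the supremum over $D_{j,n}(a)$.

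\smallskip\noindent\emph{Step 3: The mean.} Let $|\operatorname{Im}x|<\rho_n$ and $j(n)<i\le j$. Use Step 1 at scale $i$, with $a=\operatorname{Re}x$. Apply Lemma \ref{lem:sub} to $Z^<$, with $G=0$, $\tilde K=K_{i-1}$ and $\eta=n^{-2}$. It gives $\|v\|_{\cB_i}\lesssim\theta_ii^6$. Hence $\|Z^<[v]-Z^<\|_{\cS_i}\lesssim\theta_ii^{18}$ by \eqref{eq:subst}. By Lemma \ref{lem:ids} and Cauchy's formula,
\begin{equation}\label{eq:meanstep}
\|Z_{i-1,n}-Z_{i,n}\|_{\cS_i}\lesssim(M/4)^n\theta_ii^{18}.
\end{equation}
A stationary function $S$ satisfies $|\E S(t)|\le2^{i(1-\al)}\E\|S\|_{\cS_i}$. Since $\E Z_{j(n),n}=0$, we obtain
\[
\|\E Z_{j,n}\|_{\cS_j}\lesssim4^{-n}\sum_{i\le j}2^{(i-j)(1-\al)}\theta_ii^{18}\lesssim4^{-n}\theta_jj^{18}.
\]

Steps 2 and 3 give $\|\mathcal N_{j,n}(a)\|_q\le C4^{-n}\beta_j/j$, with $C$ independent of $n$, $j$ and $j_0$. It remains to take $j_0\ge2C$.
\end{proof}

\begin{lem}\label{lem:cn}
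For $\ep$ small, depending on $\psi$, and $2\le n\le J^3$, we have
\[
|c_n(x)|\le4^{-n}J\,2^{J(1-\al)}\qquad\text{for }|\operatorname{Im}x|<\rho_n .
\]
\end{lem}

\begin{proof}
We argue by induction on $n$. Use Step 1 above with $j=J$ and $a=\operatorname{Re}x$. By \eqref{eq:formal}, $Z_{J,n}+c_n(x)$ is the coefficient of $\la^n$ in
\[
\la\sigma(\Phi^<)\xi^\ep-\sum_{k<n}\la^k\big(c_k(\Phi^<)-c_k(x)\big).
\]
By \eqref{eq:trunc} and the induction hypothesis, this function is $\lesssim|\xi^\ep_t|+\theta_JJ^{16}2^{J(1-\al)}$ for $|\la|\le4/M$. We have $\|\xi^\ep_t\|_2\lesssim2^{J(1-\al)}$, with a constant depending on $\psi$, and $|\E Z_{J,n}|\le4^{-n}\beta_J2^{J(1-\al)}$. Cauchy's formula and $\|M^n\|_2\le2$ now give $|c_n(x)|\lesssim4^{-n}2^{J(1-\al)}$. For $J$ large this closes the induction.
\end{proof}

\subsection{Convergence of each term}

\begin{prop}\label{prop:conv}
For all $n\ge1$ and $j\ge j_0$, the term $Z^\ep_{j,n}$ converges in probability in $\cS_j$ as $\ep\to0$, locally uniformly in $|\operatorname{Im}x|<2$. The limit does not depend on $\psi$.
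\end{prop}

\begin{proof}
We prove the Cauchy property, allowing different mollifiers for $\ep$ and $\ep'$. For $n=1$ it is Lemma \ref{lem:gauss}(iii). Assume it for all orders below $n$. Then the $x$-derivatives of these terms converge as well.

Let $j\ge j(n)$ and fix $x$. By \eqref{eq:D}, $DZ_{j,n}$ is a finite sum of terms $\varphi\zeta^\ep$ and $A_kw$. Here $A_k=\partial_xZ_{j,k}$ with $k<n$, and $\varphi$ is a coefficient of $\sigma(\Phi_j)$ of order below $n$. Each $w$ is obtained from some $K_j*(\varphi\zeta^\ep)$ by finitely many commutators with the $A_k$.

The $A_k$ converge in probability in $\cS_j$, and the $\varphi$ converge in probability in $C(\T)$ by Lemma \ref{lem:young}(b). By Lemmas \ref{lem:young}(c),(d) and \ref{lem:gauss},
\[
\tn{DZ^\ep_{j,n}-DZ^{\ep'}_{j,n}}_1\longrightarrow0
\]
in probability. By \eqref{eq:Dbound}, the convergence also holds in $L^1$. So \eqref{eq:MP} shows that $Z^\ep_{j,n}-\E Z^\ep_{j,n}$ is Cauchy in $L^1(\Omega;\cS_j)$.

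By Lemmas \ref{lem:ids}(i) and \ref{lem:young}, each difference $Z_{i-1,n}-Z_{i,n}$ is a continuous function of lower order terms and finitely many of their $x$-derivatives. It therefore converges in probability. For $i>j(n)$ it converges in $L^1$, by \eqref{eq:meanstep}. Since $\E Z_{j(n),n}=0$, the means $\E Z^\ep_{j,n}$ converge. The sub-mean inequality and dominated convergence make the convergence locally uniform in $x$.

Finally, the case $j_0\le j<j(n)$ follows from the case $j=j(n)$ by adding the differences $Z_{i-1,n}-Z_{i,n}$.
\end{proof}

\section{Non-linear Volterra equations at the critical singularity}\label{sec:sol}

\subsection{Summing the expansion}
Let $E_j^\ep$ be the event on which $\|\xi^\ep\|_\infty\le J2^{J(1-\al)}$ and, for every $i$ with $j\le i\le J$,
\[
\|\xi^\ep\|_{\cS_i}\le i^3,\qquad\mathcal N_{i,n}(0)\le4^{-n}\beta_i\quad(2\le n\le i^3).
\]
The Gaussian supremum $\|\xi^\ep\|_\infty$ is of order $\sqrt J\,2^{J(1-\al)}$. So Proposition \ref{prop:bound} and Markov's inequality give, for large $j$,
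\begin{equation}\label{eq:prob}
\limsup_{\ep\to0}\mathbb P\big((E_j^\ep)^c\big)\le\sum_{i\ge j}i^32^{-i}.
\end{equation}
On $E^\ep_j$ all our estimates will be pathwise. Set
\[
\cD_j=\{x\in\C^d:\dist(x,[-4^j,4^j]^d)<3/2-1/j\}.
\]

\begin{prop}\label{prop:sum}
There is $j_1$ such that the following holds on $E^\ep_j$, for $\ep$ small and $j_1\le j\le J$. There are holomorphic maps $\hat Z_j,\hat\Phi_j:\cD_j\to C(\T)$, real for real $x$, with
\begin{equation}\label{eq:exact}
\hat Z_j=\sigma(\hat\Phi_j)\xi^\ep-C_\ep(\hat\Phi_j),\qquad
\hat\Phi_j=x+K_j*\hat Z_j,\qquad
\|\hat Z_j-\sigma(x)\xi^\ep\|_{\cS_j}\lesssim\beta_j .
\end{equation}
For fixed $j$, and with possibly different mollifiers,
\[
\1_{E^\ep_j\cap E^{\ep'}_j}\ \sup_{\cD_j}\|\hat Z^\ep_j-\hat Z^{\ep'}_j\|_{\cS_j}\longrightarrow0\quad\text{in probability as }\ep,\ep'\to0 .
\]
\end{prop}

\begin{proof}
Truncate the series defining $F_\la$ at order $J^3$, and let $R_i=3-1/i$. We prove the following assertion by downward induction on $i$, from $J$ to $j$.

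\smallskip
$(P_i)$ \emph{For $|\la|<R_i$ and $x\in\cD_i$, equation \eqref{eq:formal} at scale $i$ has a solution $\hat Z_i\in C(\T)$. It is holomorphic in $(\la,x)$, vanishes at $\la=0$, and satisfies $\|\hat Z_i\|_{\cS_i}\le i^4$.}

\smallskip\noindent
By uniqueness of formal solutions, the Taylor coefficients of such a solution are the $Z_{i,n}$, for all $n\le J^3$.

\smallskip\noindent\emph{Step 1: The finest scale.} By Lemma \ref{lem:cn}, $|F_\la(t,y)|\lesssim J2^{J(1-\al)}$ for $|\la|\le3$ and $|\operatorname{Im}y|<2$. On the other hand $\|K_J\|_{L^1}\lesssim\theta_J2^{-J(1-\al)}$. So $\Phi\mapsto x+K_J*F_\la(\cdot,\Phi)$ is a contraction on the ball of radius $1/4$ around $x$ in $C(\T)$. Its fixed point gives $(P_J)$, with $\|\hat Z_J\|_{\cS_J}\lesssim J$.

\smallskip\noindent\emph{Step 2: Improving the bound.} Assume $(P_i)$, and let $|\la|<R_{i-1}$. Since $R_{i-1}/R_i\le1-1/(3i^2)$, Cauchy's estimates show that the terms of order $n>i^3$ of $\hat Z_i$ have total norm $\lesssim i^6e^{-i/3}$. The other terms are controlled by the definition of $E^\ep_j$. Hence
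\begin{equation}\label{eq:improved}
\|\hat Z_i-\la\sigma(x)\xi^\ep\|_{\cS_i}\lesssim\beta_i,\qquad\|\hat Z_i\|_{\cS_i}\lesssim i^3 .
\end{equation}
The constants here do not depend on the previous steps of the induction.

\smallskip\noindent\emph{Step 3: Changing scale.} For $x\in\cD_{i-1}$, the polydisc of radius $\eta=i^{-2}$ around $x$ lies in $\cD_i$. Apply Lemma \ref{lem:sub} to $\hat Z_i$, with $G=0$ and $\tilde K=K_{i-1}$. The solution $v$ is periodic by uniqueness. Put $\hat Z_{i-1}=\hat Z_i[v]$. By the computation \eqref{eq:step}, this solves \eqref{eq:formal} at scale $i-1$. By \eqref{eq:subst} and \eqref{eq:improved}, its norm is $\lesssim i^3$, hence at most $(i-1)^4$ if $j_1$ is large. This proves $(P_{i-1})$.

\smallskip
Taking $\la=1$ gives \eqref{eq:exact}, and all the fixed points are real for real $x$. Finally, since $R_j>2$, for every fixed $N$ and all small $\ep,\ep'$ we have on $E_j^\ep\cap E_j^{\ep'}$
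\[
\sup_{\cD_j}\|\hat Z^\ep_j-\hat Z^{\ep'}_j\|_{\cS_j}\le\sum_{n\le N}\sup_{\cD_j}\|Z^\ep_{j,n}-Z^{\ep'}_{j,n}\|_{\cS_j}+Cj^42^{-N}.
\]
We conclude by Proposition \ref{prop:conv}.
\end{proof}

\subsection{Rough Volterra equations}
From now on constants may depend on $f$ and $b$. The function $C_\ep$ is bounded and Lipschitz on $\R^d$, so \eqref{eq:Veps} has a unique continuous solution. We write it as $X^\ep=f+K*(\1_{[0,1]}S)$, where
\[
S=\sigma(X^\ep)\xi^\ep+b(X^\ep)-C_\ep(X^\ep).
\]

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Fix $j$ large and work on $E^\ep_j$. Write $Z=\hat Z_j$, $\Phi=\hat\Phi_j$ and $Y=b(\Phi)$. Let $\delta=2^{-j}$, $t_k=k\delta$ and $I_k=[t_k,t_{k+1}]$, for $0\le k<2^j$. We reconstruct $X^\ep$ from $Z$ on one interval after another, showing that
\begin{equation}\label{eq:window}
\|\1_{I_k}S\|_{\cS_j}\le j^4 .
\end{equation}
Suppose this has been done up to time $t_k$. Then $S^-=\1_{[0,t_k]}S$ has norm $\lesssim j^4$.

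\smallskip\noindent\emph{Step 1: The memory.} Put $y=f+K*S^-$ and $x=y(t_k)$. On $(0,1]$ we have
\[
K=K_j+\sum_{0\le i<j}(K_i-K_{i+1}).
\]
By \eqref{eq:basic} with $h=\delta$, the function $g_i=(K_i-K_{i+1})*S^-$ satisfies
\[
\|g_i\|_\infty\lesssim j^42^{(j-i)(1-\al)},\qquad\delta\Lip(g_i)\lesssim j^42^{(i-j)\al}(1+i)^{-p}.
\]
The first bound gives $|x|\le4^j$ for large $j$. The second bound and Lemma \ref{lem:young}(e) show that $y-x$ agrees on $I_k$ with a function $G_0$ such that $\|G_0\|_{\cB_j}\lesssim\theta_jj^4$. To define $G_0$, we extend $f$ and the $g_i$ by constants outside $I_k$.

\smallskip\noindent\emph{Step 2: The equation on $I_k$.} Since $K=K_j$ on $(0,\delta]$, the equation on $I_k$ reads
\[
X=y+K_j*(\1_{I_k}S).
\]
We look for a solution of the form $X=\Phi[v]$, with base point $x$. By \eqref{eq:exact}, we then have $\1_{I_k}S=Z^+[v]$, where $Z^+=\1_{I_k}(Z+Y)$. Define
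\[
G(t,\cdot)=G_0(t)-\big(K_j*(\1_{(-\infty,t_k)}Z)\big)(t\vee t_k,\cdot)+\big(K_j*(\1_{I_k}Y)\big)(t,\cdot).
\]
On $I_k$ we have $K_j*Z=K_j*Z^++G_0-G$. Since $\Phi[v]=x+v+(K_j*Z)[v]$, it is enough to solve
\[
v=G[v]+K_j*(Z^+[v])-(K_j*Z^+)[v].
\]
We have $\|Z^+\|\lesssim j^3$, and $\|G\|\lesssim\theta_jj^4$ by Lemma \ref{lem:young}(d),(e). So Lemma \ref{lem:sub} applies with $\eta=1/2$, and gives a real solution with $\|v\|_{\cB_j}\lesssim\theta_jj^4$. By uniqueness for \eqref{eq:Veps}, $X^\ep=\Phi[v]$ on $I_k$. Moreover $\|Z^+[v]\|_{\cS_j}\lesssim j^3$, which gives \eqref{eq:window} for large $j$.

\smallskip\noindent\emph{Step 3: Convergence.} Each operation above is Lipschitz in $(Z,S^-)$, with a constant depending on $j$ but not on $\ep$. This includes the change of base point $x$, because $Z$ is bounded and holomorphic on the polydisc of radius $1$ around $x$. There are $2^j$ intervals, so on $E^\ep_j\cap E^{\ep'}_j$
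\[
\|X^\ep-X^{\ep'}\|_\infty\le C_j\sup_{\cD_j}\|\hat Z^\ep_j-\hat Z^{\ep'}_j\|_{\cS_j}.
\]
By Proposition \ref{prop:sum} and \eqref{eq:prob}, for every $\eta>0$,
\[
\limsup_{\ep,\ep'\to0}\mathbb P\big(\|X^\ep-X^{\ep'}\|_\infty>\eta\big)\le2\sum_{i\ge j}i^32^{-i}.
\]
Now let $j\to\infty$. The two mollifiers may differ, so the limit does not depend on $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Fix $j_*$ large and work on $E^\ep_{j_*}$. The preceding construction applies at every scale $i\in[j_*,J]$. On each of its intervals $I$ we have
\[
X^\ep=x+O(\theta_ii^4),\qquad S=(\hat Z_i-\sigma\xi^\ep)[v]+\sigma(x+v)\xi^\ep+Y[v].
\]
Fix $s\in[0,1]$ and put $U=\1_{[0,1]}(S-\sigma(X^\ep_s)\xi^\ep)$. By \eqref{eq:exact} and \eqref{eq:subst}, whenever $\dist(s,I)\le2^{2-i}$,
\[
\|\1_IU\|_{\cS_i}\lesssim\beta_i+\theta_ii^7+2^{-i(1-\al)}\lesssim\beta_i .
\]

Let $2^{-j-1}<t-s\le2^{-j}$, with $j_*\le j\le J$, and let $z^\ep=K*(\1_{[0,1]}\xi^\ep)$. The quantity
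\[
X^\ep_t-X^\ep_s-\sigma(X^\ep_s)(z^\ep_t-z^\ep_s)
\]
is the increment of $f+K*U$ between $s$ and $t$. We split $K$ into three parts and use Lemma \ref{lem:young}(b). The part $K_j$ contributes $\lesssim\theta_j\beta_j$. For $j_*\le i<j$, the part $K_i-K_{i+1}$ contributes $\lesssim2^{i-j}\theta_i\beta_i$. The remaining part $K-K_{j_*}$, together with $f$, contributes at most $C(j_*)2^{-j}$. The total is at most $C'(j_*)\,j^{29-2p}$.

By Lemma \ref{lem:gauss}(iii) and \eqref{eq:basic}, $z^\ep\to z$ uniformly in probability. So the bound passes to the limit for all $t-s\le2^{-j_*}$, outside an event of probability at most $\sum_{i\ge j_*}i^32^{-i}$. Larger increments are harmless because $X$ and $z$ are bounded. Let $j_*\to\infty$.
\end{proof}

\subsection{Discussion}
The logarithm in \textbf{(H)} plays the part of a coupling constant which decays at small scales. It gives no gain in regularity. What it does absorb is a loss polynomial in $j$ at each order, and this is enough to reach order $j^3$ at scale $2^{-j}$.

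The theorem has limits which we have not tried to remove. The value $p\ge40$ is certainly not optimal, and we do not determine the smallest admissible power. Analyticity of $\sigma$ is used in every step. The restriction $\al\ge1/2$ enters through \eqref{eq:HLS}, which fails for rougher signals. As in the subcritical theory, the limit depends on the renormalisation condition, here Definition \ref{def:ren}. For $\al=1/2$ we expect this condition to select the It\^o solution, but we do not prove it.

\end{document}
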